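# Dilating until it stops: a short proof of the Dritschel–McCullough theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dritschel and McCullough proved that every representation in an extended family has a maximal dilation. We prove this in three short paragraphs, using no operator theory beyond Pythagoras' theorem. The dilations need not be chosen with care: any process of passing to nontrivial dilations must stop. For operator systems we give a second, independent proof that builds no chain of dilations. It also yields the Davidson–Kennedy theorem on irreducible boundary representations.

## 1. Introduction

Let $A$ be a set, typically an algebra. A *map* is any function $\phi:A\to B(H_\phi)$, where $H_\phi$ is a Hilbert space. We say that $\psi$ *dilates* $\phi$ if $H_\phi\subseteq H_\psi$ and
$$\phi(a)=P_{H_\phi}\psi(a)|_{H_\phi}\qquad(a\in A).$$
This is a partial order. The dilation is *trivial* if $H_\phi$ reduces $\psi(A)$.

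A *chain* is a nonempty totally ordered set of maps $\phi_i$. A *spanning map* of the chain is a common dilation $\phi$ such that $\bigcup_i H_{\phi_i}$ is dense in $H_\phi$. A member of a class $\mathcal F$ of maps is *maximal* if all its dilations in $\mathcal F$ are trivial.

**Theorem 1.** *Suppose that every chain in $\mathcal F$ has a spanning map in $\mathcal F$. Then every $\rho\in\mathcal F$ dilates to a maximal member of $\mathcal F$.*

The main theorem of Dritschel and McCullough [8, Theorem 1.2] is the case of an *extended family*: a class of representations of an algebra that is closed under direct sums and spanning representations. They call maximal members $\partial$-representations. Like theirs, Theorem 1 assumes no unit, separability, compactness or closure under restriction. It also needs no algebraic structure or direct sums.

### Known proofs

- Dritschel and McCullough [8], building on Agler [1], introduce weak $\partial$-representations relative to a given representation. They obtain these from a transfinite chain and a counting argument, and then repeat that whole construction infinitely often.
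- Arveson [3, §2], using an observation of Ozawa, gave the now standard proof. It has three nested limits of dilations. The first maximizes $\|\phi(a)x\|$ for one pair $(a,x)$, the second runs through all pairs, and the third handles the newly added vectors. Clouâtre and Ramsey [4, §3] use this scheme for abstract classes of maps.
- Davidson and Kennedy [5] replace Arveson's innermost limit by compactness. By preserving purity at each step, they obtain irreducible boundary representations.
- Davidson and Kennedy later gave a different proof for operator systems [6, §8], described in [7] as simpler. It takes the Stinespring representation of an extension that is maximal in their dilation order, and draws on their noncommutative Choquet theory.

### What is new

Each of these proofs defines an auxiliary kind of maximality and shows that it can be attained. Our proof of Theorem 1 omits that step. It builds one chain, whose steps are arbitrary nontrivial dilations, and nothing is optimized. It therefore proves more: *every* way of dilating nontrivially, with spanning maps at limit stages, ends at a maximal map.

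Section 2 is the entire proof. Section 3 recovers the other existence theorems of [8]. Section 4 gives the second proof, in which a lexicographic comparison of numbers replaces the orders of [6]. That proof covers operator systems, not all extended families. Section 5 comments on the set theory. To my knowledge both proofs are new.

Their ingredients are not. Observation (1) below is used in [3], and the fact that a vector can change only countably often along a chain is used in [8]. The last step of Section 2 is the usual closing-off argument of set theory and model theory. It takes the place of the outer iteration in [8], but involves only ordinals and no further dilations.

## 2. Proof of Theorem 1

Adjoin to $A$ a new symbol $a^*$ for each $a\in A$, and put $\phi(a^*)=\phi(a)^*$ for every map $\phi$. This changes none of the notions above. From now on in this section, $A$ denotes the enlarged set.

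If $\psi$ dilates $\phi$, $a\in A$ and $x\in H_\phi$, then $\phi(a)x$ is an orthogonal projection of $\psi(a)x$. By Pythagoras,
$$\text{either}\quad \psi(a)x=\phi(a)x\quad\text{or}\quad\|\psi(a)x\|>\|\phi(a)x\|. \tag{1}$$
The dilation is trivial exactly when the first alternative holds for all $a$ and $x$.

**Proof.** Suppose that no dilation of $\rho$ in $\mathcal F$ is maximal. Define maps $\phi_\alpha\in\mathcal F$ on spaces $H_\alpha$, for all ordinals $\alpha$, as follows. Put $\phi_0=\rho$, let $\phi_{\alpha+1}$ be any nontrivial dilation of $\phi_\alpha$ in $\mathcal F$, and take spanning maps at limit ordinals.

Fix $\alpha$, and let $a\in A$ and $x\in H_\alpha$. By (1), the real function $\beta\mapsto\|\phi_\beta(a)x\|$ is nondecreasing for $\beta\ge\alpha$. It is eventually constant, because the ordinals at which it takes a new value form a set. By (1) again, the vector $\phi_\beta(a)x$ is eventually constant. The pairs $(a,x)$ also form a set, so there is a least ordinal $\alpha'>\alpha$ such that
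$$\phi_\beta(a)x=\phi_{\alpha'}(a)x\qquad(\beta\ge\alpha',\ a\in A,\ x\in H_\alpha). \tag{2}$$

Let $\lambda$ be the supremum of the sequence $0<0'<0''<\cdots$. For each term $\alpha$ of this sequence we have $\lambda>\alpha'$, so $\phi_{\lambda+1}(a)$ and $\phi_\lambda(a)$ agree on $H_\alpha$ by (2). The union of these spaces is dense in $H_\lambda$. Hence $\phi_{\lambda+1}$ is a trivial dilation of $\phi_\lambda$, contrary to its choice. ∎

## 3. Extremal liftings and the C\*-envelope

A dilation $\psi$ of $\phi$ is a *lifting* if $H_\phi$ is invariant under $\psi(A)$, with $A$ the original set. A member of $\mathcal F$ is *extremal* if all its liftings in $\mathcal F$ are trivial.

**Corollary 2** ([1], [8, Theorem 2.1]). *Under the hypothesis of Theorem 1, every $\rho\in\mathcal F$ lifts to an extremal member of $\mathcal F$.*

**Proof.** A spanning map $\phi$ of a chain of liftings $(\phi_i)$ lifts each $\phi_i$. Indeed, for $x\in H_{\phi_i}$,
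$$\phi(a)x=\lim_j P_{H_{\phi_j}}\phi(a)x=\lim_j\phi_j(a)x=\phi_i(a)x.$$
So if $\rho$ had no extremal lifting, we could build the chain of Section 2 out of nontrivial liftings and reach the same contradiction. ∎

From now on we use two classical theorems. Here $B$ is a unital C\*-algebra, and ucp means unital completely positive.

- **Arveson's extension theorem** [2]. A unital completely contractive map from a unital subspace of $B$ into $B(H)$ extends to a ucp map on $B$.
- **Stinespring's theorem** [12]. Every ucp map $B\to B(H)$ dilates to a unital $*$-representation $\pi:B\to B(K)$. One may take $\pi$ *minimal*, meaning that $\pi(B)H$ has dense span in $K$.

The completely contractive representations of an operator algebra $A$ satisfy the hypothesis of Theorem 1. Given a chain $(\phi_i)$, the forms $\langle\phi_i(a)x,y\rangle$ are compatible and have norm at most $\|a\|$. They define an operator $\phi(a)$ on the completion of $\bigcup_iH_{\phi_i}$. The bounded net $\phi_i(a)P_{H_{\phi_i}}$ converges strongly to $\phi(a)$. So $\phi$ is a completely contractive representation, and it is unital if the $\phi_i$ are.

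**Corollary 3** ([10], [8, Theorem 4.1]). *A unital operator algebra $A$ has a unital completely isometric representation $\gamma$ with the following property. For every unital completely isometric homomorphism $j:A\to B=C^*(j(A))$, there is exactly one ucp map $\theta:B\to B(H_\gamma)$ with $\theta j=\gamma$, and $\theta$ is a $*$-homomorphism onto $C^*(\gamma(A))$.*

Thus $\theta$ is a boundary representation in the sense of [8], and $C^*(\gamma(A))$ is the C\*-envelope. The deduction is the standard one from [8, 11].

**Proof.** In the class of unital completely contractive representations, let $\gamma$ be a maximal dilation of a completely isometric one. Then $\gamma$ is completely isometric. Arveson's theorem applied to $\gamma j^{-1}$ provides a map $\theta$.

Take any such $\theta$, with Stinespring representation $\sigma$. Then $\sigma j$ dilates $\gamma$, so $H_\gamma$ reduces $\sigma(j(A))$ and hence $\sigma(B)$. Thus $\theta$ is a $*$-homomorphism, and its values on $j(A)$ determine it and its range. ∎

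## 4. A proof without chains of dilations

Let $S$ be an operator system generating $B$. A unital $*$-representation $\pi$ of $B$ has the *unique extension property* (UEP) if it is the only ucp extension of $\pi|_S$. A ucp map $\rho$ on $S$ is *pure* if every completely positive $\tau$ with $\rho-\tau$ completely positive is a scalar multiple of $\rho$.

**Theorem 4.** *Let $\rho:S\to B(H)$ be ucp.*

1. *There is a unital $*$-representation $\pi$ of $B$ with the UEP such that $\pi|_S$ dilates $\rho$ and is maximal among ucp maps.*
2. *If $\rho$ is pure, then $\pi$ can be chosen irreducible.*
3. *For every $a\in M_n(S)$ there is an irreducible representation $\pi$ of $B$ with the UEP such that $\|\pi_n(a)\|=\|a\|$.*

Part 1 is the operator system form of the Dritschel–McCullough theorem. Parts 2 and 3 are [5, Theorems 2.4 and 3.1]. As in [6], we select a ucp extension and take its Stinespring representation. We select it by successive maximization, a classical device in convexity.

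A *word* is a nonempty finite sequence of elements of $S$. We use the same letter for a word and for its product in $B$. Well-order the pairs $i=(w,h)$, with $w$ a word and $h\in H$, in any way that puts **shorter words first**. For a ucp map $\mu:B\to B(H)$, put
$$f_i(\mu)=\langle\mu(w^*w)h,h\rangle .$$
The ucp maps form a compact convex set in the point-weak operator topology, and each $f_i$ is real, affine and continuous.

Let $X$ be a nonempty closed convex set of these maps. Maximize the $f_i$ in order: let $X_i$ be the set of points at which $f_i$ attains its maximum on $X\cap\bigcap_{j<i}X_j$. By compactness, the $X_i$ and their intersection are nonempty closed faces of $X$. By the Krein–Milman theorem, the intersection contains an extreme point $\mu$ of $X$. By construction,
$$\nu\in X\ \text{ and }\ f_j(\nu)=f_j(\mu)\text{ for all }j<i\quad\Longrightarrow\quad f_i(\nu)\le f_i(\mu). \tag{3}$$
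Let $\pi:B\to B(K)$ be the minimal Stinespring representation of $\mu$.

**Lemma 5.** *If membership in $X$ depends only on the restriction to $S$, then $\pi$ has the UEP and $\pi|_S$ is maximal.*

**Proof.** Let $\sigma$ be a unital $*$-representation of $B$ such that $\sigma|_S$ dilates $\pi|_S$. Then $\nu=P_H\sigma(\cdot)|_H$ agrees with $\mu$ on $S$, so $\nu\in X$. Also
$$f_{(w,h)}(\nu)=\|\sigma(w)h\|^2,\qquad f_{(w,h)}(\mu)=\|\pi(w)h\|^2.$$

Suppose that $\sigma(w)h\neq\pi(w)h$ for some pair, and take the first such pair. Write $w=sv$, with $s\in S$ and $v$ either a shorter word or the empty product $1$. Then $x=\sigma(v)h=\pi(v)h$ lies in $K$, and $\sigma(s)x\ne\pi(s)x$. By (1), $\|\sigma(w)h\|>\|\pi(w)h\|$. The norms agree at all earlier pairs, so this contradicts (3).

Words span a dense subspace of $B$, so $\sigma(b)h=\pi(b)h$ for all $b\in B$ and $h\in H$. Consequently
$$\sigma(b)\pi(c)h=\sigma(bc)h=\pi(b)\pi(c)h\qquad(b,c\in B,\ h\in H).$$
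By minimality, $\sigma(b)|_K=\pi(b)$.

By Stinespring's theorem, every ucp extension of $\pi|_S$ is the compression to $K$ of such a $\sigma$, so it equals $\pi$. By the theorems of Arveson and Stinespring, every ucp dilation of $\pi|_S$ dilates further to such a $\sigma|_S$, so it is trivial. ∎

**Proof of Theorem 4.** For part 1, apply Lemma 5 to the set $X$ of ucp extensions of $\rho$, which is nonempty by Arveson's theorem.

For part 2, we use a standard argument going back to [2] to show that the same $\pi$ is irreducible. Suppose that a projection $Q\ne0,1$ commutes with $\pi(B)$, and put $\tau=P_HQ\pi(\cdot)|_H$. Both $\tau$ and $\mu-\tau$ are completely positive, so $\tau|_S=t\rho$ for a scalar $t$. In particular $\|Qh\|^2=t\|h\|^2$ for $h\in H$. By minimality neither $Q$ nor $1-Q$ annihilates $H$, so $0<t<1$.

Now $\tau/t$ and $(\mu-\tau)/(1-t)$ lie in $X$. Since $\mu$ is extreme, $\tau=t\mu$. For $b,c\in B$ and $h,k\in H$, this gives
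$$\langle Q\pi(b)h,\pi(c)k\rangle=\langle\tau(c^*b)h,k\rangle=t\langle\pi(b)h,\pi(c)k\rangle .$$
Hence $Q=t1$, which is impossible.

For part 3 we pass to matrices, as in Kleski's argument in [5, Theorem 3.1]. Apply Lemma 5 to $M_n(S)\subseteq M_n(B)$, with $H=\mathbb C$, with $X$ the whole state space, and with $(a,1)$ as the first pair. Then $\mu$ is a pure state and $\mu(a^*a)=\|a\|^2$. Its GNS representation is irreducible, attains the norm of $a$, and has the UEP relative to $M_n(S)$.

Like every unital representation of $M_n(B)$, it is unitarily equivalent to $\pi_n$ for some representation $\pi$ of $B$. This $\pi$ is irreducible because $\pi_n$ is. If $\theta$ is a ucp extension of $\pi|_S$, then $\theta_n$ agrees with $\pi_n$ on $M_n(S)$. So $\theta_n=\pi_n$, and $\theta=\pi$. ∎

## 5. A note on set theory

Families closed under arbitrary direct sums are proper classes. Section 2 is accordingly written in the usual class theory, Gödel–Bernays with global choice, which proves the same statements about sets as ZFC [9].

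One can also run the proof below a fixed cardinal. Let $\kappa\ge |A|+\dim H_\rho$ be infinite, and suppose that

> (∗) every non-maximal member of $\mathcal F$ of dimension at most $\kappa$ has a nontrivial dilation in $\mathcal F$ of dimension at most $\kappa$.

Use only such dilations, and only ordinals below $\kappa^+$. Every $H_\alpha$ then has dimension at most $\kappa$. Each norm function takes only countably many values, since its range is a well-ordered set of reals. It suffices to check (2) for $x$ in an orthonormal basis. Since $\kappa^+$ is regular, $\alpha'$ and $\lambda$ stay below $\kappa^+$, and the proof goes through.

For completely contractive representations, (∗) is immediate. Replace a nontrivial dilation $\psi$ of $\phi$ by its restriction $\psi_0$ to the reducing subspace generated by $H_\phi$.

In fact (∗) holds for all large $\kappa$ in any extended family closed under unitary equivalence. Consider the restrictions of members of $\mathcal F$ to reducing subspaces generated by one vector. Up to unitary equivalence these form a set, so some direct sum $u\in\mathcal F$ contains a copy of each as a summand. Take $\kappa\ge\dim H_u$, and let $U$ be the direct sum of $\kappa$ copies of $u$.

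The map $\psi_0$ is a direct sum of at most $\kappa$ such restrictions, so it is equivalent to a summand of $U$. Since $U\cong U\oplus U\oplus\cdots$, we get $\psi_0\oplus U\cong U$. Thus $\psi_0\oplus U$ belongs to $\mathcal F$ and is the dilation required in (∗). For these families, the whole proof can be carried out inside one Hilbert space of dimension $\kappa^+$, with the ordinary axiom of choice.
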